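\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{obs}[thm]{Observation}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\gr}{\mathrm{gr}}
\newcommand{\lgr}{\underline{\gr}}

\title{Small infinite antichains of permutations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The first infinite antichain of permutations appears at growth rate $\kappa\approx2.20557$ and is built from oscillations. We classify the fundamental antichains of every growth rate below $\mu\approx3.28277$. All but finitely many members of such an antichain are obtained by adding at most two points to an oscillation, or to a two-cell pin sequence that follows a Christoffel word. The possible growth rates are exactly $\kappa,\nu_1,\nu_2,\dots$, the values that Brignall and Jarvis found for pin classes. We also determine all minimal obstructions to labelled well-quasi-order of growth rate at most $\mu$. In particular, every permutation class with bounded oscillations and growth rate less than $\nu_1\approx3.06918$ is labelled well-quasi-ordered and finitely based, and this constant is best possible.
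\end{abstract}

\section{Introduction}

\citet{V11} proved that every permutation class of growth rate less than $\kappa\approx2.20557$, the real root of $z^3-2z^2-1$, is well-quasi-ordered. At $\kappa$ itself there is an infinite antichain, made by attaching an `anchor' to each end of an oscillation. Variants of it produce whole intervals of growth rates \citep{Be18}. Other infinite antichains have long been known \citep{AMR,Mu,Br12}, which raises the question of which ones come next, and at what growth rates.

\citet{BJ} supplied candidates. They studied the classes generated by infinite pin sequences, and showed that below $\mu\approx3.28277$, the largest real zero of $z^5-4z^4+3z^3-2z^2-z+2$, the growth rates of these classes are
\[
\kappa<\nu_1\approx3.06918<\nu_2\approx3.24796<\nu_3\approx3.27963<\cdots,
\]
where $\nu_\ell\to\mu$. Pin classes are a very special family, however, and this result does not restrict the antichains that an arbitrary class may contain. A classification of the antichains below $\mu$ in terms of pin sequences was conjectured by Jarvis in a talk in 2024; see \citet{J25}.

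We show that the same list of growth rates governs all infinite antichains. By the \emph{growth rate} of an antichain we mean that of its downward closure. An infinite antichain is \emph{fundamental} if the permutations properly contained in its members are well-quasi-ordered; every class that is not well-quasi-ordered contains one. The \emph{Christoffel chains}, defined in Section~\ref{sec-words}, are the oscillations together with the pin sequences that move between two cells according to a Christoffel word. The two cells may form a wedge, as they do in a pin class, or they may be parallel.

\paragraph{Theorem~\ref{thm-main}} \emph{Let $A$ be a fundamental antichain of lower growth rate less than $\mu$. Then all but finitely many members of $A$ are obtained by adding at most two points to a Christoffel chain. The growth rate of $A$ exists and is one of $\kappa,\nu_1,\nu_2,\dots$, and each of these values occurs.}

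\medskip
For labelled well-quasi-order (lwqo) the classification also includes $\mu$ itself.

\paragraph{Theorem~\ref{thm-lwqo}} \emph{A class of lower growth rate at most $\mu$ is lwqo if and only if it contains no oscillation class and no mechanical class. Each of these obstructions is minimal. A mechanical class has growth rate $\nu_{q-1}$ if its slope is rational with denominator $q$, and $\mu$ if its slope is irrational.}

\medskip
This resembles Markov's theorem on the spectrum below $3$, where Christoffel words index a discrete sequence of values and Sturmian words appear at its limit. One consequence is that oscillations are the only source of infinite antichains below $\nu_1$ (Corollary~\ref{cor-nu}).

Our chains are a form of the grid pin sequences of \citet{Br12}, and two-cell antichains appear in \citet{Br23}. The sums and digraphs that we use come from \citet{BBR}, who characterised lwqo inside monotone grid classes with at most one cycle in each component. We assume no gridding at the outset. The main step is to find one, and this works for all growth rates below $4$. Its ingredients have relatives elsewhere: Lemma~\ref{lem-region} is in the spirit of the separator lemma of \citet{DMT}, and Proposition~\ref{prop-induct} adapts the idea of the factorisation forests of \citet{Si}. See \citet{DL} for lwqo in graph classes of bounded clique-width.

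Section~\ref{sec-prelim} introduces frames and walk classes. Section~\ref{sec-structure} shows that walk classes are the only obstructions to lwqo below $4$, and Section~\ref{sec-words} lists those of growth rate at most $\mu$. Section~\ref{sec-anchors} studies the ends of chains, which allows us to remove the labels in Section~\ref{sec-class}.

\section{Preliminaries}\label{sec-prelim}

We identify a permutation with its plot, and write $\lgr(\C)=\liminf|\C_n|^{1/n}$, or $\gr(\C)$ when the limit exists. A \emph{run} of $\pi$ is a set of points that are consecutive on the horizontal axis, or on the vertical axis. The class $\C^{+2}$ consists of the permutations obtained by adding at most two points to a member of $\C$. When $\C$ is infinite and has a growth rate, $\C^{+2}$ has the same growth rate.

\paragraph{Frames and box sums}
A \emph{frame} is a finite grid in which every column and every row has been given a direction. Columns and rows are both called \emph{lines}. In a permutation gridded in a frame, each point lies in two lines, and the points of each line are ordered by its direction. For a fixed frame, counting gridded permutations instead of ungridded ones changes the count by at most a polynomial factor.

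Given $\sigma$ and $\tau$ gridded in the same frame, the \emph{box sum} $\sigma\boxplus\tau$ is their disjoint union, with the points of $\sigma$ preceding those of $\tau$ in every line. Draw an arc $p\to q$ whenever $q$ precedes $p$ in some line. A set of points with no outgoing arc is an initial segment of every line. Hence a gridded permutation is $\boxplus$-indecomposable exactly when this digraph is strongly connected, and its indecomposable summands are the strong components.

\paragraph{Well-quasi-order}
A class is \emph{well-quasi-ordered} (wqo) if it has no infinite antichain. It is \emph{lwqo} if it remains wqo when points carry labels from any wqo set and embeddings must weakly increase labels. An lwqo class is finitely based; see \citet{BV22} for this and for general background. The minimal bad sequence argument of \citet{NW} shows that every class that is not wqo contains a fundamental antichain.

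\begin{lemma}\label{lem-closure}
Let $\D$ be an lwqo class and $k$ an integer. The following classes are lwqo:
\begin{enumerate}
\item[(a)] the permutations that can be partitioned into at most $k$ parts, each forming a member of $\D$ and each a union of at most $k$ runs on either axis;
\item[(b)] the box sums of gridded members of $\D$, in frames with at most $k$ lines.
\end{enumerate}
\end{lemma}

\begin{proof}
In (a) the runs can be arranged in only finitely many ways. Fix one, add to the label of each point the names of its two runs, and use the fact that a finite product of wqo sets is wqo. In (b), fix the frame, add to the label of each point the name of its cell, and apply the lemma of \citet{Hi} to the sequence of summands.
\end{proof}

\paragraph{Walks and chains}
A \emph{walk} in a frame is a sequence $w=(v_t)$ of lines, alternately columns and rows, indexed by $\mathbb Z$ unless stated otherwise. It defines a gridded permutation $\pi_w$ as follows. The point $p_t$ lies in the lines $v_{t-1}$ and $v_t$. Every line is ordered by subscript, except that
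\[
p_{t+1}\text{ precedes }p_t\text{ in the line }v_t.
\]
We write $w[a,b]$ for the permutation formed by $p_a,\dots,p_b$, and call any copy of it a \emph{$w$-chain}. Reversing the walk and the direction of every line gives the same permutation, so the two ends of a chain play symmetric roles.

In a $1\times1$ frame the chains are the increasing or the decreasing oscillations. In the $2\times2$ frame directed away from its centre they are the pin sequences of \citet{BHV}, with $v_t$ recording the direction of the $t$th pin.

\begin{obs}\label{obs-chain}
In $\pi_w$ there is an arc $p_t\to p_{t+1}$, and there is no arc $p_t\to p_u$ with $u>t+1$. Consequently every finite set of points of $\pi_w$ is the box sum of its maximal subsets with consecutive subscripts.
\end{obs}

A walk is \emph{uniformly recurrent} if each of its finite factors occurs in all sufficiently long factors. For such a walk, the \emph{walk class} $\C_w$ consists of the finite subpermutations of $\pi_w$. With their inherited griddings, these are closed under $\boxplus$. The two walk classes in $1\times1$ frames are the \emph{oscillation classes}.

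\begin{prop}\label{prop-minimal}
A walk class is not lwqo, but each of its proper subclasses is.
\end{prop}

\begin{proof}
Label the points of $w[1,n]$ by their cells, and give $p_1$ and $p_n$ two further distinct marks. A labelled embedding preserves arcs, and the distance from $p_1$ to $p_n$ is $n-1$. These labelled chains therefore form an antichain.

A proper subclass omits some $w$-chain, and hence all long ones. By Observation~\ref{obs-chain} its members are box sums of permutations of bounded length, so Lemma~\ref{lem-closure}(b) applies.
\end{proof}

\begin{lemma}\label{lem-distance}
Suppose that $\C$ contains no walk class. For every $k$ there is a $d$ such that, in every gridding of a member of $\C$ with at most $k$ lines, every shortest directed path has at most $d$ arcs.
\end{lemma}

\begin{proof}
Let $p_1\to\dots\to p_n$ be a shortest path, and let $v_t$ be a line in which $p_{t+1}$ precedes $p_t$. Since there is no shortcut, $p_t$ precedes $p_u$ in any common line when $u\ge t+2$. In particular $v_{t-1}\ne v_t$, so these are the two lines of $p_t$. Also $p_{t+1}$ cannot precede $p_t$ in $v_{t-1}$, for it would then precede $p_{t-1}$. Thus $p_2,\dots,p_{n-1}$ is the chain of the finite walk $v_1\cdots v_{n-1}$.

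Suppose that $n$ is unbounded. Then, in some frame, the finite walks whose chains lie in $\C$ form an infinite factor-closed language. By compactness this language contains all factors of a uniformly recurrent walk, so $\C$ contains a walk class.
\end{proof}

\paragraph{Enumeration}
We regard a set $G$ of cells as a bipartite graph whose vertices are lines. Choose finitely many indecomposables within each cell $e$, including the single point, and let $g_e(z)$ count them. Distinct choices commute under $\boxplus$ exactly when their cells share no line. By the formula of \citet{CF}, their box sums have generating function $1/D(z)$, where
\begin{equation}\label{eq-cf}
D(z)=\sum_{M}(-1)^{|M|}\prod_{e\in M}g_e(z)
\end{equation}
and $M$ runs over the matchings of $G$. This series is rational and has non-decreasing coefficients. Its growth rate therefore exists, and is the reciprocal of the least positive zero of $D$. When every $g_e(z)=z$, a star with $k$ edges gives growth rate $k$, and a path with $k$ edges gives $4\cos^2(\pi/(k+2))$; see \citet{Be14}.

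\section{Class structure below growth rate 4}\label{sec-structure}

This section proves the following result.

\begin{thm}\label{thm-four}
A class $\C$ with $\lgr(\C)<4$ is lwqo if and only if it contains no walk class.
\end{thm}

One direction is Proposition~\ref{prop-minimal}. For the rest of the section, fix a class $\C$ with $\lgr(\C)<4$ that contains no walk class.

\subsection{Regions}

\begin{lemma}\label{lem-tree}
There are integers $s$ and $n_0$ with the following property. If $G$ is a tree of cells on $s+1$ lines, then no member of $\C$ is a box sum of $n_0$ gridded permutations that each meet every cell of $G$.
\end{lemma}

\begin{proof}
A large tree contains a star with four edges or a long path. By \eqref{eq-cf} we can thus choose $s$ so that, for every tree on $s+1$ lines, some box sum of single points in its cells lies outside $\C$. There are finitely many such trees and frames. Let $n_0$ bound the lengths of the excluded permutations, one for each. A box sum as in the statement would contain one of them.
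\end{proof}

A \emph{region} of $\pi$ is a set of points, gridded in a frame with at most $s$ lines, such that the points in each line form a run of $\pi$. Thus no point outside a region separates two points within one of its lines.

\begin{lemma}\label{lem-region}
For every $m$ there is an $N$ such that, if $X$ is a set of $N$ points of some $\pi\in\C$, then $\pi$ has a region $B_1\boxplus\dots\boxplus B_m$ in which every $B_j$ meets $X$.
\end{lemma}

\begin{proof}
A \emph{scaffold of order $n$} consists of disjoint directed intervals of the two axes, which serve as lines, and a tree $G$ of cells on these lines. Each line is cut into $n$ \emph{zones}, numbered in its direction. For each cell of $G$ and each $i$, we require a point of $\pi$ whose coordinates lie in the $i$th zones of the two lines of that cell. For one cell, these points must belong to $X$.

Merging consecutive zones, or discarding initial and final zones, gives another scaffold if it is done in all lines at once. The Erd\H{o}s--Szekeres theorem provides a one-cell scaffold whose order grows with $N$. By Lemma~\ref{lem-tree}, a scaffold of order at least $n_0$ has at most $s$ lines.

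Given a scaffold of large order, colour a quadruple $h<i<j<k$ red if some point has one coordinate in a zone numbered in $(i,j]$, and its other coordinate in no zone numbered in $(h,k]$. Otherwise colour it blue. Ramsey's theorem gives a large homogeneous set $c_0<\dots<c_n$. Pass to the scaffold whose $i$th zones are the unions of the old zones numbered in $(c_{i-1},c_i]$.

If the colour is red, then for each $1<i<n$ some point has one coordinate in an $i$th zone and the other outside all lines. For many of these points the first coordinates lie in the same line, and the second coordinates form a monotone sequence in a single interval disjoint from all lines. Make that interval a new line. After merging zones, we have a scaffold of large order with one more line and one more cell. This can happen fewer than $s$ times.

For large $N$ we therefore reach the blue case, with $n$ as large as we wish. Let $R$ be the set of points having a coordinate in a zone numbered from $2$ to $n-1$. Both coordinates of a point of $R$ lie in lines, and their zone numbers differ by at most one. So $R$ is gridded by the scaffold, possibly using cells outside $G$. Writing $\iota(p)$ for the zone number of the horizontal coordinate of $p$, every arc $p\to q$ of $R$ has $\iota(q)\le\iota(p)+2$.

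Let $S_i$ be the set of points reachable from $\{p\in R:\iota(p)\le i\}$. It is an initial segment of $R$ in every line. With $d$ as in Lemma~\ref{lem-distance}, we have $\iota\le i+2d$ on $S_i$. Put $i_j=3+j(2d+1)$ and $B_j=S_{i_j}\setminus S_{i_{j-1}}$ for $1\le j\le m$. These sets form a box sum, and $B_j$ contains the point of $X$ from the zones numbered $i_j$. For large $n$ they use only zones numbered from $2$ to $n-1$, in which every point of $\pi$ belongs to $R$. Their union is thus a region.
\end{proof}

\subsection{Nested regions}

The \emph{adjacency graph} of $\pi$ joins two points if they are consecutive on either axis. By the \emph{pathwidth} of $\pi$ we mean that of this graph. We use the theorem of \citet{RS} that, for each forest, every graph of sufficiently large pathwidth has that forest as a minor.

\begin{lemma}\label{lem-many}
For all $m$ and $k$, every member of $\C$ of sufficiently large pathwidth has a region in which at least $m$ indecomposable summands have pathwidth at least $k$.
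\end{lemma}

\begin{proof}
Trees have unbounded pathwidth. So the adjacency graph has many disjoint connected subgraphs of pathwidth at least $k+8s$. Choose a point from each and apply Lemma~\ref{lem-region}. We obtain a region $B_1\boxplus\dots\boxplus B_n$, with $n$ large, and distinct subgraphs $H_j$ from our collection such that $H_j$ meets $B_j$.

At most $2s$ edges leave any initial part of the box sum. Hence all but $2s$ of the $H_j$ lie inside the region. Each of these spans an interval of indices, and each index lies in at most $4s+1$ of the spans. We can therefore select $m$ disjoint spans.

Now refine each selected span into indecomposable summands, and concatenate path decompositions of these summands. To the bags of each summand, add the ends of the edges leaving the two initial parts that stop just before it and just after it. This gives a path decomposition of the span and adds at most $8s$ points to any bag. Some summand in each span thus has pathwidth at least $k$.
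\end{proof}

\begin{prop}\label{prop-width}
The members of $\C$ have bounded pathwidth.
\end{prop}

\begin{proof}
Suppose not. We shall encode all plane forests in $\C$.

Repeated use of Lemma~\ref{lem-many} gives a rooted tree of nested subsets of a member of $\C$, of any prescribed depth and branching. Each node $B$ is indecomposable in its own frame, which has at most $s$ lines, none of them empty. Its children are summands of a single region of $B$. By passing to a long sequence of consecutive summands, we may assume that each line of this region lies within one line of $B$. It follows that the region is also a region of every ancestor of $B$.

If the nodes of a tree of fixed depth and sufficiently large branching receive boundedly many colours, then the tree can be pruned, keeping large branching, until the colour depends only on the level. Colour each node by its frame, and by the map sending each of its lines to the line of its parent that contains it. After pruning, the corresponding map from a node to any ancestor depends only on their two levels.

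By Ramsey's theorem there are many levels at which the frames are all the same, and between which the maps all equal one map $f$. Then $f\circ f=f$. Retain only these levels, taking as the children of a node some siblings that descend from it at the next retained level.

Let $B$ have children $B_1,\dots,B_{2m}$, in their order in the box sum. In each line of $B$ that is fixed by $f$, place a cut immediately after the corresponding line of $B_m$. Call a coordinate in a line $c$ of $B$ \emph{early} or \emph{late} according as it lies before or after the cut in $f(c)$, in the direction of $f(c)$. If $f(c)\ne c$, all coordinates in $c$ have the same status. Both statuses occur, because $f$ has a fixed line and both $B_m$ and $B_{m+1}$ meet it.

Some point $p_B\in B$ has one early and one late coordinate. Otherwise the early points would form an initial segment of every line, and $B$ would be decomposable. If $p_B$ lies in the lines $c$ and $c'$ of $B$, define the \emph{type} of $B$ to be the cell $(f(c),f(c'))$, together with the information of which coordinate is early.

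The point $p_B$ is either outside the region containing the children, or in a single summand of it. So, for one of the two halves $B_1,\dots,B_m$ and $B_{m+1},\dots,B_{2m}$, the point $p_B$ compares with the lines $f(c)$ and $f(c')$ of every child in that half just as it does with the cuts. At even levels keep only that half of the children, and at odd levels keep only one child. Prune once more so that the type depends only on the level, and select many even levels of the same type.

Compare the points $p_B$ at the selected levels, using the directions of the two lines in this type. If a selected node $D$ is a proper descendant of $B'$, then $p_D$ lies in these two lines of $B'$. There are two consequences. First, if selected nodes $D$ and $D'$ are incomparable, they descend from distinct children of a common node, so $p_D$ and $p_{D'}$ occur in the order of these children on both axes. Second, if $B$ is a selected ancestor of $D$, then $p_B$ comes before $p_D$ on the early axis and after it on the other.

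The two axes therefore list the selected nodes in preorder and in postorder. A plane forest is determined by the permutation relating these two orders, and every plane forest occurs among the selected nodes of a sufficiently large tree. Hence $|\C_n|$ is at least the $n$th Catalan number, contradicting $\lgr(\C)<4$.
\end{proof}

The next result completes the proof of Theorem~\ref{thm-four}.

\begin{prop}\label{prop-induct}
The class $\C$ is lwqo.
\end{prop}

\begin{proof}
Adjacency graphs have maximum degree at most four. By Proposition~\ref{prop-width}, there is thus a $k$ such that the points of each $\pi\in\C$ can be listed with at most $k$ edges leaving each initial segment. Fix these lists. A \emph{piece} is a non-empty set of points that are consecutive in a list. It is a union of at most $k+1$ runs on each axis.

Given a piece $I$, call the points listed before it \emph{past} and those listed after it \emph{future}. Treat both ends of each axis as past. A \emph{crossing} of $I$ is a run of points of $I$, possibly empty, that is bordered by the past on one side and the future on the other. Direct it from past to future. Let $\rho(I)\le k+4$ be the number of crossings. If $J\subseteq I$ is a piece, then each crossing of $I$ contains a crossing of $J$ with the same direction, so $\rho(J)\ge\rho(I)$.

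Let $\D_r$ be the class generated by the one-point permutation and all pieces with $\rho\ge r$. Then $\D_{k+5}$ is finite and $\C\subseteq\D_0$. We assume that $\D_{r+1}$ is lwqo, and prove that $\D_r$ is.

Take a piece $I$ with $\rho(I)=r$. Repeatedly remove the shortest initial piece with $\rho=r$, to write $I=I_1\cdots I_mI'$, where $I'$ is empty or has $\rho>r$. Each $I_j$ becomes a member of $\D_{r+1}$ when its last point is deleted.

Each crossing of $I$ contains exactly one crossing of $I_j$, and $I_j$ has no others. In particular, along a crossing of $I$, no point listed after $I_{j+1}$ precedes a point of $I_j$. A run of $I$ bordered by the past on both sides cannot cross $I_1$, so it lies in $I_1$. Likewise, one bordered by the future on both sides lies in $I_mI'$.

The crossings of $I$ thus grid $J=I_2\cdots I_{m-1}$ in a frame with at most $r$ lines, and an arc increases the index $j$ by at most one. By Lemma~\ref{lem-distance}, each indecomposable summand of $J$ lies within a bounded number of the $I_j$. By Lemma~\ref{lem-closure}(a), all these summands belong to one lwqo class. Part (b) gives the same conclusion for the pieces $J$, and part (a) then gives it for $I=I_1JI_mI'$.
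\end{proof}

\section{Walks in two cells and mechanical words}\label{sec-words}

The gridded enumeration of $\C_w$ depends only on the walk, and not on the positions or directions of the lines. We can therefore import results about pin classes whenever $w$ uses at most two columns and two rows.

\begin{prop}\label{prop-three}
If a uniformly recurrent walk $w$ uses at least three cells, then $\lgr(\C_w)>\mu$.
\end{prop}

\begin{proof}
Let $G$ be the connected bipartite graph of cells used by $w$. If $G$ is a path with three edges, then $\C_w$ has the gridded enumeration of a pin class that visits exactly three quadrants infinitely often. Its growth rate is at least $\lambda\approx3.28481$ by \citet[Proposition 3.10]{BJ}.

Otherwise, either $G$ contains one of the first five graphs in the table below, or it equals one of the last three. Every cell contains a single point. A cell at a leaf of $G$ also contains an indecomposable of length two, because the walk turns round there. Put $y=z+z^2$ and apply \eqref{eq-cf}.
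\begin{center}
\begin{tabular}{l|l}
Graph & $D(z)$\\\hline
$K_{1,4}$ & $1-4z$\\
$K_{1,3}$ with one edge subdivided & $1-4z+2z^2$\\
cycle with four edges & $1-4z+2z^2$\\
cycle with six edges & $1-6z+9z^2-2z^3$\\
path with six edges & $1-6z+10z^2-4z^3$\\\hline
$K_{1,3}$ & $1-3y$\\
path with four edges & $1-2y-2z+2yz+y^2$\\
path with five edges & $1-2y-3z+4yz+y^2+z^2-y^2z$
\end{tabular}
\end{center}
Each polynomial is negative at $z=0.304$, and $1/0.304>\mu$.
\end{proof}

Now suppose that $w$ uses exactly two cells. They share a line, which we call the \emph{spine}. The walk alternates between the spine and the other two lines, so it is described by a binary word $b$. Let $p(n)$ be the number of factors of $b$ of length $n$. We need the following facts from \citet[Lemmas 4.1 and 4.2, Proposition 4.4]{BJ}, the first two of which are due to \citet{BV26}.

\begin{lemma}\label{lem-two}
In two cells, every chain of length at least $3$ is indecomposable, and every gridded chain of length at least $4$ determines its walk. The numbers of indecomposables of lengths $1$, $2$ and $3$ in $\C_w$ are $2$, $2$ and $2p(2)-2$. For $k\ge2$, there are $p(k)+p(k+1)$ of length $2k$, and $2p(k+1)$ of length $2k+1$.
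\end{lemma}

Every indecomposable meets the spine, so no two distinct ones commute. Thus $1/\gr(\C_w)$ is the positive solution of $g(z)=1$, where
\begin{equation}\label{eq-g}
g(z)=2z+2z^2-2z^3+p(2)(2z^3+z^4)+(1+z)^2\sum_{k\ge3}p(k)z^{2k-2}.
\end{equation}
The constant $\nu_\ell$ is the growth rate obtained from $p(n)=\min(n+1,\ell+1)$, and $\mu$ is the one obtained from $p(n)=n+1$.

For $0<\alpha<1$, the \emph{mechanical word} of slope $\alpha$ is given by $b_t=\lfloor(t+1)\alpha\rfloor-\lfloor t\alpha\rfloor$. It defines a \emph{mechanical class} in every $1\times2$ or $2\times1$ frame. When $\alpha$ is rational, $b$ is a repeated Christoffel word. A \emph{Christoffel chain} is a chain of one of these periodic walks, or an oscillation.

We recall two results on words. The complexity $p$ increases strictly until it becomes constant, and a recurrent word with $p(n)=n+1$ for all $n$ has the same factors as a mechanical word of irrational slope; see \citet[Chapters 1 and 2]{Lo}. A recurrent word has $p(n)=\min(n+1,q)$ exactly when it is a shift of a mechanical word whose slope has denominator $q$ in lowest terms \citep{BR}.

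\begin{thm}\label{thm-lwqo}
A class of lower growth rate at most $\mu$ is lwqo if and only if it contains no oscillation class and no mechanical class. Each of these obstructions is minimal. A mechanical class has growth rate $\nu_{q-1}$ if its slope is rational with denominator $q$, and $\mu$ if its slope is irrational.
\end{thm}

\begin{proof}
In view of Theorem~\ref{thm-four} and Propositions~\ref{prop-minimal} and~\ref{prop-three}, it remains to show that a two-cell walk class has growth rate greater than $\mu$ if $p(k)>k+1$ for some $k$. This is the strict form of \citet[Proposition 6.2]{BJ}, and we follow their argument.

Take the least such $k$. Then $k\ge2$, we have $p(j)=j+1$ for $j<k$, and $p(j)\ge k+2$ for $j\ge k$. The coefficient of $p(k)$ in \eqref{eq-g} is at least $z^{2k}$. So, for $0<z\le1/3$, the value $g(z)$ exceeds its value for the complexity $n+1$ by at least
\[
z^{2k}-(1+z)^2\sum_{i\ge1}iz^{2k+2i}=z^{2k}\left(1-\frac{z^2}{(1-z)^2}\right)>0.
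\]
Hence $g(1/\mu)>1$, as required.
\end{proof}

\section{Anchors}\label{sec-anchors}

The classes just listed give labelled antichains. To obtain an unlabelled antichain, something must take the place of the marks at the two ends of a chain. We now make this precise.

Throughout this section $w$ is a periodic walk that uses all the lines of a frame with one or two cells, and $P$ is a period of $w$. By symmetry we take the spine to be a row; in a one-cell frame, the spine is the only row. Write $t^-$ for the last index before $t$ at which $w$ visits $v_t$, so that $t-P\le t^-$. In the line $v_t$ of $\pi_w$, the points $p_{t^-},p_{t+1},p_t$ are consecutive, in this order.

Let $X$ be a copy of $w[a,b]$ in $\pi$, of length greater than $P$. Its \emph{upper gap} is the space between $p_{b^-}$ and $p_b$ in the line $v_b$, where $p_{b+1}$ would go. Its \emph{lower gap} is the corresponding space in $v_{a-1}$, where $p_{a-1}$ would go. We call $X$ \emph{clean} if no point of $\pi\setminus X$ separates two points of $X$ within one of their lines, except in these two gaps.

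A clean chain can be extended to a longer clean chain only by adding the sole occupant of one of its gaps. It is \emph{anchored} if it cannot be extended in this way, and both of its gaps are occupied.

\subsection{Anchored chains}

\begin{lemma}\label{lem-force}
Let $(p'_t)$ be a clean $w$-chain in $\pi$, and let $\varphi$ embed a $w$-chain $(p_t)$ in $\pi$. If $\varphi(p_t)=p'_t$ for $P+1$ consecutive values of $t$, then this holds whenever both sides are defined.
\end{lemma}

\begin{proof}
The point $p_{t+1}$ lies between $p_{t^-}$ and $p_t$ in the line $v_t$. The only point of $\pi$ between $p'_{t^-}$ and $p'_t$ is $p'_{t+1}$. So the agreement extends upwards one step at a time, and by symmetry it extends downwards.
\end{proof}

\begin{lemma}\label{lem-align}
Every embedding of a sufficiently long $w$-chain in $\pi_w$, as ungridded permutations, has the form $p_t\mapsto p_{t+c}$, where $w$ is invariant under the shift by $c$.
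\end{lemma}

\begin{proof}
We first find a long subchain on which the embedding respects the gridding. With one cell there is nothing to prove. With two cells, the boundary between the columns of $\pi_w$ splits at most one column of the chain, in one place. So there is a long subchain each of whose columns maps into a single column.

Choose points $p_i,p_j,p_k$ of this subchain with $j-i\ge6$ and $k-j\ge6$, where $p_i$ and $p_k$ lie in one column and $p_j$ lies in the other. In the spine, at least three points separate each from the next. The subscripts of their images therefore increase in steps of at least two. If the three images shared a column, the image of $p_j$ would lie horizontally between the other two, which is impossible. So the two columns map to different columns, and hence each maps to itself.

The subchain is indecomposable, so its image has consecutive subscripts by Observation~\ref{obs-chain}. A long gridded chain determines its walk, by Lemma~\ref{lem-two} or by inspection for oscillations. The embedding is thus a shift on the subchain, and this shift preserves $w$. Lemma~\ref{lem-force} extends it to the whole chain.
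\end{proof}

\begin{prop}\label{prop-anchored}
If the members of a class $\C$ contain arbitrarily long anchored $w$-chains, then $\C$ contains an infinite antichain in which every member is a $w$-chain with at most two added points.
\end{prop}

\begin{proof}
Let $X$ be an anchored chain in $\pi\in\C$. Among the $w$-chains of $\pi$, clean or not, that extend $X$ by at most one point at each end, choose a maximal one $\tilde X$. Each gap of $X$ contains a point outside $\tilde X$, since otherwise $X$ would have a clean extension. Add one such point from each gap to $\tilde X$, and call the result $\sigma$. Then $X$ is clean in $\sigma$, and $|\sigma\setminus X|\le4$.

Let $\sigma'\supseteq X'$ be constructed in the same way, where $X$ is long and $|X'|\ge|X|+6$. It suffices to show that there is no embedding $\varphi$ of $\sigma$ in $\sigma'$. Suppose there is one. At most four points map outside $X'$, so a long subchain of $X$ maps into $X'$. By Lemmas~\ref{lem-align} and~\ref{lem-force}, we may index $X'=(p'_t)$ so that $\varphi(p_t)=p'_t$ on the common range of $X$ and $X'$. The range of $X'$ extends at least three steps beyond that of $X$ at one end. By symmetry suppose it is the upper end, where $X$ stops at $p_b$.

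In the line $v_b$, the only point of $\sigma'$ between $p'_{b^-}$ and $p'_b$ is $p'_{b+1}$. So the upper gap of $X$ contains just one point $q$ of $\sigma$, and $\varphi(q)=p'_{b+1}$. By construction $q\notin\tilde X$, and $\tilde X$ also stops at $p_b$.

Put $u=(b+1)^-$, so that $p_u$ is the last point of $\tilde X$ in the line $v_{b+1}$. Comparing images shows that $q$ lies beyond $p_u$ in the direction of this line. Since $q$ does not extend $\tilde X$, some $r\in\tilde X$ lies between $p_u$ and $q$ on that axis. This forces $\varphi(r)=p'_{b+2}$, so $r$ follows $p_b$ in the spine. The only point of $\tilde X$ that can do so is $p_{b-1}$, whose image is $p'_{b-1}$. This is a contradiction.
\end{proof}

\subsection{Chains with a free end}

A clean copy of $w[a,b]$ occupies one run in each line, together with two \emph{loose} coordinates: that of $p_a$ in $v_{a-1}$, and that of $p_b$ in $v_b$. We \emph{stretch} or \emph{contract} it by replacing it with $w[a,b+P]$ or $w[a,b-P]$, keeping the runs and loose coordinates in the same positions relative to all other points. We do this only when the resulting chain has length greater than $P$. By periodicity, stretching or contracting a subchain of a clean chain has the same effect as doing so to the whole chain. Any clean chain disjoint from it remains clean.

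\begin{lemma}\label{lem-free}
Suppose that every anchored $w$-chain in a member of $\C$ has length less than $L$, where $L>P$, and let $\pi\in\C$.
\begin{enumerate}
\item[(a)] Contracting a clean $w$-chain of length at least $L$ gives a subpermutation of $\pi$.
\item[(b)] For a copy $Y$ of $w[a,b]$ in $\pi$, call $t\in[a+P,b-1]$ \emph{crowded} if a point of $\pi\setminus Y$ lies between $p_{t^-}$ and $p_t$ in the line $v_t$. Any two crowded indices differ by less than $3L$.
\item[(c)] Every sufficiently long $w$-chain in $\pi$ has a clean subchain of at least a third of its length.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), extend the chain to a maximal clean chain. This is not anchored, so one of its gaps is empty. Contracting it is the same as deleting the $P$ points at that end.

For (b), suppose that $q$ and $q'$ crowd two indices that are at least $3L$ apart. In $\sigma=Y\cup\{q,q'\}$ at most four indices are crowded, so two successive crowded indices $u<u'$ satisfy $u'-u\ge L$. The subchain $w[u+1,u']$ is clean in $\sigma$. Any clean extension of it must follow $Y$. It cannot pass $p_{u'}$ at the upper end or $p_{u^-+1}$ at the lower end, because of the crowding points. A maximal clean extension therefore has a point of $Y$ in each gap. It is anchored and has length at least $L$, a contradiction.

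Part (c) follows by taking a subchain on the longer side of the crowded indices.
\end{proof}

\section{Classification of antichains below $\mu$}\label{sec-class}

We can now prove a converse to Proposition~\ref{prop-anchored}. When long chains are never anchored, we contract them and record their lengths as labels, which reduces the problem to Theorem~\ref{thm-lwqo}.

Let $\lgr(\C)<\mu$. Every walk class contained in $\C$ is an oscillation class or a mechanical class of rational slope. There are only finitely many of them, since $\nu_\ell\to\mu$. Let $\W(\C)$ contain one defining walk for each of these distinct classes.

\begin{thm}\label{thm-wqo}
A class $\C$ with $\lgr(\C)<\mu$ is wqo if and only if, for each $w\in\W(\C)$, the anchored $w$-chains in members of $\C$ have bounded length.
\end{thm}

\begin{proof}
Necessity is Proposition~\ref{prop-anchored}. For sufficiency, let $P$ be a common period of the walks in $\W=\W(\C)$. In this proof, a chain means a $w$-chain for some $w\in\W$. By Proposition~\ref{prop-minimal}, no walk class properly contains another. So we may choose $K>3P+3$ large enough that Lemmas~\ref{lem-align} and~\ref{lem-free} apply to all chains of length at least $K$, and that no $w'$-chain of length at least $K$ embeds in $\pi_w$ for distinct $w,w'\in\W$.

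For each $\pi\in\C$, choose a family of disjoint clean chains $X$ that maximises $\sum(|X|-K)$. Each chosen chain has length at least $K$. Contract each until its length lies in $[K,K+P)$, and call the result $\pi^\flat$. By Lemma~\ref{lem-free}(a), $\pi^\flat\le\pi$.

We claim that the chains in the permutations $\pi^\flat$ have bounded length. Otherwise, by Lemma~\ref{lem-free}(c), some $\pi^\flat$ has a very long clean $w$-chain $Y$. It occupies at most three runs and two loose coordinates, so at most ten edges of the adjacency graph leave it. Clean chains are connected in this graph. Hence at most ten chosen chains meet $Y$ without lying inside it. Those that lie inside it are subchains of $Y$, by the choice of $K$.

There is therefore a subchain $Y'$ of $Y$, of length greater than $2K$, that contains every chosen chain it meets. Undoing the contractions turns $Y'$ into a clean chain of $\pi$, of length $|Y'|+e$, say. The chosen chains inside it number at most $|Y'|/K$, and they contribute at most $e+P|Y'|/K$ to the sum. Replacing them by this single chain gives the larger contribution $e+|Y'|-K$. This contradiction proves the claim.

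By Theorem~\ref{thm-lwqo}, the permutations $\pi^\flat$ generate an lwqo class. Index each chosen chain of $\pi^\flat$ as $w[a,b]$ with $1\le a\le P$. Label its point $p_t$ by $(w,a,b,t,h)$, where $h$ is the number of contractions that the chain underwent, and give all other points a blank label. Require equality in the first four entries, which take finitely many values, and use the usual order on $h$. These labels are wqo. So any infinite sequence in $\C$ has terms $\sigma$ and $\pi$, in this order, for which there is a labelled embedding $\varphi$ of $\sigma^\flat$ in $\pi^\flat$.

Let $X=(p_t)$ be a chosen chain of $\sigma^\flat$. By Lemma~\ref{lem-free}(c), its image has a clean subchain of length greater than $P$. If $\varphi(p_t)$ is the first point of this subchain, then its label shows that it is the point $p'_t$ of a chosen chain $X'$ with the same walk and range as $X$. In any clean chain, the point indexed $t+1$ is the immediate predecessor of the point indexed $t$ in the line $v_t$. Hence $\varphi(p_u)=p'_u$ throughout the subchain, and by Lemma~\ref{lem-force} throughout $X$.

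Thus $\varphi$ maps each chosen chain onto a chosen chain that was contracted at least as often. Stretch each chain of $\sigma^\flat$ back to its original length, and stretch its image the same number of times. This embeds $\sigma$ in a permutation obtained from $\pi$ by contractions. By Lemma~\ref{lem-free}(a), $\sigma\le\pi$.
\end{proof}

\begin{thm}\label{thm-main}
Let $A$ be a fundamental antichain of lower growth rate less than $\mu$. Then all but finitely many members of $A$ are obtained by adding at most two points to a Christoffel chain. The growth rate of $A$ exists and is one of $\kappa,\nu_1,\nu_2,\dots$, and each of these values occurs.
\end{thm}

\begin{proof}
Let $\C$ be the downward closure of $A$. Let $A'$ consist of the members of $A$ that cannot be obtained by adding at most two points to a $w$-chain with $w\in\W(\C)$. Suppose that $A'$ is infinite. By Theorem~\ref{thm-wqo} and Proposition~\ref{prop-anchored}, its closure contains an infinite antichain whose members can all be obtained in this way. None of them belongs to $A'$, so each is properly contained in a member of $A$. This is impossible because $A$ is fundamental.

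Hence $\C$ contains the finitely many classes $\C_w$ with $w\in\W(\C)$, and all but finitely many of its members lie in the classes $\C_w^{+2}$. Its growth rate is therefore the largest of the numbers $\gr(\C_w)$. Each of these is $\kappa$ or some $\nu_\ell$.

Finally, let $\C_w$ be an oscillation class or a mechanical class of rational slope. Two added points can crowd indices that are arbitrarily far apart. By Lemma~\ref{lem-free}(b) and Proposition~\ref{prop-anchored}, the class $\C_w^{+2}$ is not wqo, so it contains a fundamental antichain. The closure of this antichain contains a walk class $\C_{w'}$. Deleting two points from a long $w'$-chain leaves a long subchain, so $\C_{w'}\subseteq\C_w$. Equality holds by Proposition~\ref{prop-minimal}, and the antichain has growth rate $\gr(\C_w)$.
\end{proof}

\begin{cor}\label{cor-nu}
Every class with bounded oscillations and lower growth rate less than $\nu_1\approx3.06918$ is lwqo, and hence wqo and finitely based. At growth rate $\nu_1$ there are uncountably many classes with bounded oscillations.
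\end{cor}

\begin{proof}
The first statement follows from Theorem~\ref{thm-lwqo}. For the second, let $\C_w$ be a mechanical class of slope $1/2$. It has growth rate $\nu_1$, so by Proposition~\ref{prop-minimal} it contains no oscillation class, and neither does $\C_w^{+2}$. The latter contains an infinite antichain whose members contain arbitrarily long $w$-chains. The closures of its infinite subsets are distinct, and all have growth rate $\nu_1$.
\end{proof}

\section{Concluding remarks}

Theorem~\ref{thm-main} stops short of $\mu$ itself. The obstructions to lwqo at $\mu$ are given by Theorem~\ref{thm-lwqo}, but their walks are Sturmian, and a Sturmian chain cannot be contracted by a period. We have not classified the fundamental antichains at this growth rate. Nor have we listed the possible positions of the two added points below it.

Between $\mu$ and $4$, Theorem~\ref{thm-four} reduces the search for minimal non-lwqo classes to a problem about uniformly recurrent walks on finite graphs. It would be interesting to know whether every fundamental antichain in that range also consists of chains with boundedly many added points.

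\end{document}
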